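\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newproof{proof}{Proof}

\newcommand{\ner}{\mathrm{N}}
\newcommand{\class}{\mathrm{B}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Homotopy types of finitely presented $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
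We determine the homotopy types and the homotopy fibre sequences that arise from finitely presented 2-categories. A connected space is the classifying space of such a 2-category if and only if, up to homotopy, it has a finite 2-skeleton and a recursively enumerable triangulation. Every such space is already the classifying space of a finitely presented monoid, and a plus construction on a finitely presented group. The main step is a form of Higman's Embedding Theorem that preserves the plus construction.
\end{abstract}

\end{frontmatter}

\section{Introduction and summary}

A categorical structure with a short algebraic description can have a very rich classifying space, and much of the use of these spaces in topology and algebraic K-theory rests on this fact. In this paper we find exactly which spaces occur for the 2-categories, categories and monoids that are given by finitely many generators and relations.

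Let us first recall what happens when size is not restricted. Every CW-complex is homotopy equivalent to the classifying space $\class\C$ of a small category \cite{illusie}. For a connected complex, McDuff \cite{macd} showed that a monoid suffices (see also \cite{fiedorowicz}), and Kan and Thurston \cite{k-t} that a group $G$ suffices if one applies Quillen's plus construction to $\class G$. Such realization theorems have been refined to equivalences of homotopy theories, for categories \cite{thomason2}, for monoids \cite{c-h-l}, and for strict higher categories \cite{a-m,gagna,openai}. The basic tools for computing with classifying spaces are Quillen's Theorems A and B \cite{quillen} and Thomason's Homotopy Colimit Theorem \cite{thomason}. They were extended to 2-functors by Bullejos and Cegarra \cite{b-c} and by Cegarra \cite{cegarra}, and Theorem B was later extended to all dimensions by Ara \cite{ara}. Our starting point is \cite{cegarra}, which studies how 2-categories are related to the homotopy types of their classifying spaces, and how 2-functors give rise to homotopy fibre sequences.

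The realization theorems spend new generators on every cell of the space. They give finite presentations for finite complexes \cite{b-d-h,maunder}, but finite presentations reach much further. The group of order two has classifying space $\mathbb{R}P^\infty$. The 2-category freely generated by one deformation (2-cell) of an identity morphism has classifying space $\mathbb{C}P^\infty$. The plus construction on Thompson's finitely presented group $T$ is the homotopy quotient of the free loop space of $S^3$ by the circle \cite{g-s}. On the other hand, only countably many homotopy types can occur. Which are they?

Call a space \emph{recursive} if it is homotopy equivalent to a simplicial complex whose simplices can be listed by an algorithm. Our main result, Theorem \ref{main}, says that for a connected space $X$ the following are equivalent:
\begin{itemize}
\item $X$ is the classifying space of a finitely presented 2-category;
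\item $X$ is the classifying space of a finitely presented monoid;
\item $X$ is the plus construction on a finitely presented group, relative to a perfect subgroup that is the normal closure of a finite set;
\item $X$ is recursive and has, up to homotopy, a finite 2-skeleton.
\end{itemize}
Thus, above dimension two, computability is the only constraint. Moreover, the number of generators and relations needed is bounded linearly by the number of cells of dimension at most two (Corollary \ref{size}). Theorem \ref{maps} is the corresponding result for maps, and it describes all the homotopy fibre sequences induced by 2-functors between connected finitely presented 2-categories. For instance, there is a homomorphism of finitely presented monoids which induces, on homotopy groups of classifying spaces, the maps $\pi_n^s\to K_n(\Z)$ for all $n\geq1$.

The closest earlier work we know of is that of Baumslag, Dyer and Miller \cite{b-d-m}. They proved that the integral homology groups of a finitely presented group form a recursively presented sequence whose first two terms are finitely generated. They also proved a converse, under the extra hypothesis that the given presentations are \emph{untangled}. Our theorem prescribes the whole homotopy type, and it removes that hypothesis as a by-product (Corollary \ref{homology}).

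The core of the proof is Theorem \ref{embedding}: a recursively presented group can be embedded in a finitely presented one without changing a given (recursive) plus construction, provided that the latter has a finite 2-skeleton. We use a variant of the ``rope trick'' in Higman's proof of his Embedding Theorem \cite{higman}, together with the universal acyclic group of \cite{b-d-m}. In its usual form, the rope trick amalgamates along a group with infinitely generated homology, and so it changes the homotopy type. The new point is the choice of that group. We pull the plus construction back to the 1-skeleton of $X$, and apply a finitely generated form of the Kan--Thurston theorem to this pullback.

The paper has three further sections. Section 2 fixes notation and records effective forms of some known constructions. Section 3 contains the statement and proof of Theorem \ref{main}. Section 4 treats 2-functors and gives applications to the homology of groups and to K-theory.

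\section{Preliminaries and notations}

We refer to \cite{g-j} for simplicial sets and to \cite{l-s} for combinatorial group theory. For amalgamated products and HNN extensions along injective homomorphisms, we freely use the normal form theorems, the asphericity of the corresponding graphs of spaces \cite{s-w}, and the natural Mayer--Vietoris sequences \cite[Ch.~VII]{brown}.

All spaces have the homotopy type of CW-complexes. A map of connected spaces is \emph{$2$-connected} if it is bijective on $\pi_1$ and surjective on $\pi_2$. A connected space \emph{has a finite $2$-skeleton} if it receives a 2-connected map from a finite 2-complex or, equivalently, if it is homotopy equivalent to a CW-complex with finitely many cells of dimension at most two. Two maps $f:X'\to X$ and $g:Y'\to Y$ are \emph{equivalent} if there are homotopy equivalences $u':X'\to Y'$ and $u:X\to Y$ with $uf\simeq gu'$.

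As in \cite{cegarra}, 2-categories are strict, their 2-cells are called \emph{deformations}, and
$$\class\C=|\diag\,\ner\ner\C|\cong|\ner\ner\C|.$$
Here $\ner\ner\C$ is the double nerve, whose $(p,q)$-simplices are the $q$-simplices of the nerve of the category
$$\bigsqcup_{x_0,\dots,x_p}\C(x_1,x_0)\times\cdots\times\C(x_p,x_{p-1}).$$
Recall that a bisimplicial map which is a weak equivalence on each row, or on each column, induces a homotopy equivalence of realizations \cite[IV, Proposition 1.7]{g-j}.

A 2-category is \emph{finitely presented} if it has finitely many objects and can be defined by finitely many generating morphisms and deformations, subject to finitely many equations between morphisms and between deformations. Finitely presented monoids, categories and strict monoidal categories are special cases.

A map of connected spaces is \emph{acyclic} if its homotopy fibre has the integral homology of a point. Equivalently, it induces isomorphisms in homology for all local coefficient systems on its target. We recall the following from \cite{h-h}. An acyclic map is surjective on $\pi_1$, with perfect kernel. Each perfect normal subgroup $P$ of $\pi_1X$ is the kernel for an acyclic map $X\to X_P^+$, the \emph{plus construction}, obtained by attaching one 2-cell and one 3-cell for each member of a set of normal generators of $P$. A pointed map from $X$ that kills $P$ factors through $X^+_P$, uniquely up to homotopy. In particular, an acyclic map is determined by its source and its kernel.

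By a \emph{pair} $(G,P)$ we mean a group with a perfect normal subgroup. An \emph{inclusion of pairs} $(G,P)\subseteq(H,Q)$ is an injective homomorphism $G\to H$ carrying $P$ into $Q$. It is a \emph{$+$-equivalence} if the induced map $\class G_P^+\to\class H_Q^+$ is a homotopy equivalence. In that case $G/P\cong H/Q$, and $\h_*(G;N)\cong\h_*(H;N)$ for every $G/P$-module $N$. Conversely, we have:

\begin{lemma}\label{plus}
Let $(G,P)$ be a pair, $\pi=G/P$, and $G\subseteq H$. Suppose that the projection $G\to\pi$ extends to $q:H\to\pi$, and that $\h_*(G;\Z\pi)\to\h_*(H;\Z\pi)$ is an isomorphism. Then $Q=\ker q$ is perfect and $(G,P)\subseteq(H,Q)$ is a $+$-equivalence.
\end{lemma}
\begin{proof}
By Shapiro's Lemma, $\h_*(P)\to\h_*(Q)$ is an isomorphism, so $Q$ is perfect. The map $\class G^+_P\to\class H^+_Q$ is then an isomorphism on $\pi_1$ and on the homology of universal covers. \qed
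\end{proof}

We abbreviate ``recursively enumerable'' to r.e. A group or monoid is \emph{recursively presented} if it is given by an r.e.\ set of generators and an r.e.\ set of relations; equality of words is then r.e. A homomorphism between two of them is \emph{computable} if words for the images of the generators can be computed. If a recursively presented group is finitely generated, each of its given generators can be written in terms of a fixed finite generating set by a search. Hence every homomorphism from it to a recursively presented group is computable.

A pair $(G,P)$ is \emph{recursive} if $G$ is recursively presented and the set of words representing elements of $P$ is r.e. The last condition holds if $P$ is the normal closure of a finite set, or the kernel of a computable homomorphism.

\begin{fact}[\cite{higman,b-d-m}]\label{U}
There is a finitely presented acyclic group $U$ into which every recursively presented group embeds by a computable homomorphism.
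\end{fact}

Indeed, the Higman--Neumann--Neumann construction embeds a recursively presented group in a recursively presented two-generator group by explicit words \cite[IV.3]{l-s}. Higman's theorem embeds all the latter in a single finitely presented group \cite[IV.7]{l-s}, and by \cite{b-d-m} every finitely presented group embeds in a finitely presented acyclic group. The group $U$ is fixed from now on.

\begin{definition}
An \emph{r.e.\ complex} is a simplicial complex whose vertices are natural numbers and whose set of simplices is r.e. A space is \emph{recursive} if it is homotopy equivalent to an r.e.\ complex. A map is \emph{recursive} if it is equivalent to an inclusion $W'\subseteq W$ of r.e.\ complexes.
\end{definition}

The next lemma gives a more flexible way to recognize these spaces. Say that a simplicial set is \emph{recursively presented} if its simplices are named by an r.e.\ set of codes, on which dimensions and simplicial operators are computable, and the relation of naming the same simplex is r.e. A simplicial map is \emph{computable} if it is computable on codes.

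\begin{lemma}\label{models}
\begin{enumerate}
\item[(i)] Recursively presented simplicial sets, and computable maps between them, have recursive realizations.
\item[(ii)] The homotopy pullback of computable maps $S'\to S\leftarrow S''$ of recursively presented simplicial sets is a recursive space.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f:S'\to S$ be computable. Enumerate the codes of $S$, and also all the true equations $\xi^*x=y$, where $x,y$ are codes and $\xi$ is a simplicial operator. Let $S(n)$ be the simplicial set generated by the first $n$ codes, subject to those of the first $n$ equations that involve only these codes. It is finite and can be computed from $n$, and $S=\mathrm{colim}_n\,S(n)$. Define $S'(n)$ likewise. By waiting for the images of its generators and equations to appear, we compute a strictly increasing function $m$ and compatible maps $S'(n)\to S(m(n))$ with colimit $f$.

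Pass to the mapping telescopes of the two sequences, and then to the mapping cylinder. Since filtered colimits preserve weak equivalences, $f$ is equivalent to the union of a computable increasing sequence of inclusions $V'(n)\subseteq V(n)$ of finite simplicial sets. Finally, replace each finite simplicial set $V$ by the order complex of the poset of nondegenerate simplices of $\Sd\,V$. This operation is computable, preserves inclusions, and is connected to the identity by natural weak equivalences \cite[\S2.5]{w-j-r}. We obtain an inclusion of r.e.\ complexes.

(ii) A map from a finite simplicial set to $S$ is a finite tuple of simplices satisfying finitely many equations. Hence the simplicial sets $\Ex^kS$ are recursively presented, uniformly in $k$, and so is their union $R=\Ex^\infty S$. For the same reason, so is $S'\times_RR^{\Delta[1]}\times_RS''$. This is a model of the homotopy pullback, and (i) applies. \qed
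\end{proof}

We also need the Kan--Thurston theorem in an effective form. The proof below is essentially that of \cite{b-d-h,maunder}, and we include it to exhibit the effectivity.

\begin{lemma}\label{KT}
For every connected r.e.\ complex $W$ there is a recursive pair $(G,P)$ with $\class G_P^+\simeq W$. Every inclusion $W'\subseteq W$ of connected r.e.\ complexes is equivalent to the map of plus constructions induced by a computable inclusion of recursive pairs.
\end{lemma}
\begin{proof}
For a group $A$, put $A_0=A$ and
$$A_{k+1}=\big\langle A_k\times A_k,\ u\ \big|\ u(1,a)u^{-1}=(a,a),\ a\in A_k\big\rangle,$$
with $A_k$ embedded as $A_k\times1$. The union $\widehat A$ of these groups is binate, hence acyclic \cite{berrick}. A recursive presentation of $A$ effectively yields one of $\widehat A$.

We define spaces $TW$ and maps $TW\to W$, natural for order-preserving embeddings of simplicial complexes, by induction over the skeleta $W^n$. Put $TW^1=W^1$. For $n\geq2$, let $J_n=\pi_1T(\partial\Delta^n)$, and let $T\Delta^n$ be the mapping cylinder of a map $T(\partial\Delta^n)\to\class\widehat{J_n}$ that induces the inclusion on $\pi_1$. The map to $\Delta^n$ extends over $T\Delta^n$, since $\Delta^n$ is contractible. Obtain $TW^n$ from $TW^{n-1}$ by attaching a copy of $T\Delta^n$ along $T(\partial\sigma)$ for each $n$-simplex $\sigma$, and put $TW=\bigcup_nTW^n$. Each $T\Delta^n$ is acyclic. So, by excision and induction on the dimension, $TW\to W$ is a homology isomorphism for all local coefficients on $W$.

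We claim that, for connected $W'\subseteq W$, the space $TW$ is aspherical and $\pi_1TW'\to\pi_1TW$ is injective. It suffices to prove this for $n$-skeleta, and it is clear for $n=1$. For $n\geq2$, the space $TW^n$ is a star-shaped graph of spaces, with centre $TW^{n-1}$, edge spaces $T(\partial\sigma)$ and leaves $T\sigma$. By induction all these are aspherical and the edge groups inject, so $TW^n$ is aspherical. The space $TW'^n$ corresponds to a substar, with a subgroup at the centre and the same edge and leaf groups. Reduced words therefore stay reduced, which proves the claim.

Let $G=\pi_1TW$, and let $P$ be the kernel of $G\to\pi_1W$. By van Kampen's theorem, the fundamental groupoid of $TW$ on the vertices of $W$ has the following presentation. Take the edges of $W$. For each $n$-simplex $\sigma$ with $n\geq2$, add the generators and relations of $\widehat{J_n}$ at the first vertex of $\sigma$, and equate each generator of $J_n$ with the corresponding word coming from $\partial\sigma$. Applied inductively to $\partial\Delta^n$, this gives recursive presentations of the groups $J_n$, uniformly in $n$. Applied to $W$, with a maximal tree grown as the edges are enumerated, it gives a recursive presentation of $G$. The homomorphisms $\pi_1TW'\to G\to\pi_1W$ are computable in these presentations, and the lemma follows. \qed
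\end{proof}

\section{Classifying spaces of finitely presented 2-categories}

Our main result is the following.

\begin{theorem}\label{main}
For a connected space $X$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X\simeq\class\C$ for a finitely presented $2$-category $\C$;
\item[(ii)] $X\simeq\class M$ for a finitely presented monoid $M$;
\item[(iii)] $X\simeq\class H^+_Q$ for a pair $(H,Q)$ in which $H$ is finitely presented and $Q$ is the normal closure of a finite set;
\item[(iv)] $X$ is recursive and has a finite $2$-skeleton.
\end{enumerate}
\end{theorem}

The two requirements in (iv) may be witnessed by different models of $X$. We prove the theorem through a series of lemmas, the first of which shows that (iv) is necessary.

\begin{lemma}\label{necessary}
The classifying space of a connected finitely presented $2$-category is recursive and has a finite $2$-skeleton. Every $2$-functor between finitely presented $2$-categories induces a recursive map.
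\end{lemma}
\begin{proof}
Let $\C$ be finitely presented. Its cells are named by terms in the generators. That a term is well formed, or that two terms are equal, is witnessed by a finite derivation, so both conditions are r.e. Hence $\diag\,\ner\ner\C$ is recursively presented. A 2-functor is determined by its values on the finitely many generators, so it induces a computable simplicial map. By Lemma \ref{models}, only the assertion on the 2-skeleton remains to be proved.

Let $\D_0$ be the free category on the finite graph of generating morphisms of $\C$. Let $\D$ be the 2-category with underlying category $\D_0$ whose deformations $w\Rightarrow w'$ are the deformations of $\C$ between the images of $w$ and $w'$. The 2-functor $\D\to\C$ is the identity on objects and an equivalence on hom-categories, so $\class\D\simeq\class\C$.

Let $\Sigma$ be the finite set consisting of one lift to $\D$ of each generating deformation of $\C$ and, for each defining equation $w=w'$ between morphisms, of the two deformations $w\Rightarrow w'$ and $w'\Rightarrow w$ lying over an identity. The 2-subcategory generated by $\D_0$ and $\Sigma$ contains every deformation lying over an identity. Its image in $\C$ is therefore closed under both compositions, and so is all of $\C$. These two facts show that $\D_0$ and $\Sigma$ generate $\D$.

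The space $\class\D=|\ner\ner\D|$ has a cell $\Delta^p\times\Delta^q$ for each nondegenerate $(p,q)$-simplex. The cells with $q=0$ form $\class\D_0$, which is homotopy equivalent to the generating graph \cite[\S2]{d-k}. All other cells have $p,q\geq1$, and those of dimension two correspond to the non-identity deformations. Every deformation $\alpha$ gives a map $\chi_\alpha:\Delta^1\times\Delta^1\to\class\D$ with boundary in $\class\D_0$. Let $Y$ be the union of $\class\D_0$ and the images of the $\chi_\alpha$ for $\alpha\in\Sigma$. It is homotopy equivalent to a finite 2-complex.

Call $\alpha$ \emph{compressible} if $\chi_\alpha$ can be deformed into $Y$ relative to its boundary. Identities and members of $\Sigma$ are compressible. A horizontally or vertically composable pair of deformations gives a prism $\Delta^2\times\Delta^1$ or $\Delta^1\times\Delta^2$ in $\class\D$. Its triangular faces lie in $\class\D_0$, and its square faces are given by the two deformations and their composite. Hence composites of compressible deformations are compressible, and so all deformations are. By cellular approximation, $Y\to\class\D$ is 2-connected. \qed
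\end{proof}

Next we show how to pass from groups to monoids, by adjoining idempotents. The argument is in the spirit of the gluing theorem of \cite{fiedorowicz}, and uses a Bass--Serre tree for monoids as in \cite{gray-s}.

\begin{lemma}\label{monoid}
Let $A_1,\dots,A_r$ be acyclic subgroups of a group $H$, with normal closure $Q$, and let $M=M(H;A_1,\dots,A_r)$ be the monoid
$$\big\langle H,\ z_1,\dots,z_r\ \big|\ z_i^2=z_i,\ \ az_i=z_i\ \text{ for }a\in A_i\big\rangle.$$
Then $\class H\to\class M$ is an acyclic map with kernel $Q$, so that $\class M\simeq\class H_Q^+$. If the $A_i$ are finitely generated and $H$ is finitely (resp.\ recursively) presented, then so is $M$.
\end{lemma}
\begin{proof}
The last assertion is clear. Choose a set $R_i$ of representatives for the cosets $hA_i$, with $1\in R_i$. Let $\Omega$ be the set of words
$$\omega=h_1z_{i_1}h_2z_{i_2}\cdots h_kz_{i_k},\qquad k\geq0,\quad h_j\in R_{i_j},$$
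such that $h_j\neq1$ whenever $j>1$ and $i_j=i_{j-1}$. On $\Omega\times H$ put $(\omega,h)h'=(\omega,hh')$ and
$$(\omega,h)z_i=\begin{cases}(\omega,1)&\text{if $\omega$ ends in $z_i$ and $h\in A_i$,}\\ (\omega\bar hz_i,1)&\text{otherwise,}\end{cases}$$
where $\bar h\in R_i$ represents $hA_i$. These formulas respect the defining relations, so they give a right action of $M$, and they correspond to valid equations in $M$. Acting on the empty word, we see that each element of $M$ is uniquely of the form $\omega h$. In particular, $H$ embeds in $M$ and acts freely on it from the right.

Let $\T$ be the graph with vertex set $M/H\sqcup\bigsqcup_iMz_i$ and edge set $\bigsqcup_iM/A_i$, in which $mA_i$ joins $mH$ to $mz_i$. The monoid $M$ acts on $\T$ from the left. The vertices are the cosets $\omega H$, for $\omega\in\Omega$, and the nonempty words $\omega\in\Omega$. For each nonempty word $\omega=\omega^-hz_i$, the edge $\omega A_i$ joins $\omega H$ to $\omega$, and the edge $\omega^-hA_i$ joins $\omega$ to $\omega^-H$. Every edge occurs exactly once in this list. Thus $\T$ is the subdivision of the tree of prefixes of $\Omega$, and it is contractible.

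For a left $M$-set $S$, let $\int_MS$ be the Grothendieck construction, with objects the elements of $S$ and morphisms $m:s\to ms$. The Borel construction of $\T$ is the double mapping cylinder of
$$\textstyle\class\!\int_MM/H\ \longleftarrow\ \bigsqcup_i\class\!\int_MM/A_i\ \longrightarrow\ \bigsqcup_i\class\!\int_MMz_i,$$
and its projection to $\class M$ is a homotopy equivalence because $\T$ is contractible.

For a subgroup $A\subseteq H$, consider the functor $A\to\int_MM/A$ at the object $1A$. Its comma category over $mA$ is the groupoid of the free transitive $A$-set $mA$, so it induces a homotopy equivalence by Quillen's Theorem A. The category $\int_MMz_i$ is a retract of $\int_MM$, which has an initial object, so its classifying space is contractible. Therefore $\class H\to\class M$ is equivalent to the inclusion of $\class H$ in the space obtained by attaching a cone to each $\class A_i$. Since the $\class A_i$ are acyclic, this inclusion is acyclic, and its kernel is $Q$. \qed
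\end{proof}

The following variant of the rope trick will be used twice, first to obtain finitely many generators and then to obtain finitely many relations. Let $K$ and $E$ be two copies of $U$, and fix an element $e\in E$ of infinite order.

\begin{lemma}\label{rope}
Let $(G,P)$ be a pair, with projection $p:G\to\pi=G/P$. Let $F\subseteq L$ be groups, $\iota:L\to K$ an embedding, and $\alpha,\beta:L\to G$ homomorphisms that agree on $F$ and satisfy $p\alpha=p\beta$. Suppose that $\h_*(F;\Z\pi)\to\h_*(L;\Z\pi)$ is an isomorphism, where $L$ acts through $p\alpha$. Let $H$ be the quotient of $(K\times G)*E$ by the relations
\begin{align}
e\,\iota(l)\alpha(l)\,e^{-1}&=\iota(l)\beta(l)&&(l\in L),\label{r1}\\
[\,x,\ \iota(f)\alpha(f)\,]&=1&&(x\in E,\ f\in F).\label{r2}
\end{align}
Then $G$, $K$ and $E$ embed in $H$. If $Q$ is the normal closure of $P$, $K$ and $E$, then $(G,P)\subseteq(H,Q)$ is a $+$-equivalence.
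\end{lemma}
\begin{proof}
The projection $p$ extends to $q:H\to\pi$, trivial on $K$ and $E$, and $\ker q=Q$. For $L'=F$ or $L'=L$, let $R_{L'}$ be the HNN extension of $K\times G$, with stable letter $t$, along the two embeddings $(\iota,\alpha)$ and $(\iota,\beta)$ of $L'$. In $R_{L'}$ the letter $t$ centralizes $(\iota,\alpha)(F)$, and together they generate a copy of $F\times\Z$. Put
$$H_{L'}=R_{L'}*_{F\times\Z}(F\times E),$$
where $t$ is identified with $e$. Then $H_L=H$, which proves the first assertion.

Take homology with coefficients in $\Z\pi$. By the hypothesis on $F\subseteq L$, the Mayer--Vietoris sequences and the five lemma show that $R_F\to R_L$, and then $H_F\to H_L$, are homology isomorphisms. Now $R_F=(K\times G)*_F(F\times\Z)$, so
$$H_F=(K\times G)*_F(F\times E).$$
Since $E$ and $K$ are acyclic and act trivially on $\Z\pi$, the inclusions $F\to F\times E$ and $G\to K\times G$ are homology isomorphisms. Hence so are $G\to H_F$ and $G\to H$, and Lemma \ref{plus} applies. \qed
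\end{proof}

Call a pair $(H,Q)$ \emph{special} if $H$ is finitely generated and recursively presented, and $Q$ is the normal closure of two subgroups isomorphic to $U$.

\begin{lemma}\label{generation}
Let $(G,P)$ be a recursive pair with $G/P$ finitely generated. Then there is a computable $+$-equivalence $(G,P)\subseteq(H,Q)$ with $(H,Q)$ special.
\end{lemma}
\begin{proof}
We first cover $P$ by an acyclic group, following an idea in \cite{heller,be-ca}. Enumerate the words $w_0,w_1,\dots$ that represent elements of $P$. Since $P$ is perfect, a search finds, for each $i$, a true equation in $G$ of the form
$$w_i=\prod_k\,[w_{a(i,k)},w_{b(i,k)}].$$
Let $V$ be the free group on $v_0,v_1,\dots$, let $\theta:V\to V$ be given by $\theta(v_i)=\prod_k[v_{a(i,k)},v_{b(i,k)}]$, and put
$$L=\mathrm{colim}\big(V\xrightarrow{\theta}V\xrightarrow{\theta}\cdots\big).$$
This group is recursively presented. It is acyclic, because $\theta$ is zero on reduced homology. The homomorphism $v_i\mapsto w_i$ is unchanged by composition with $\theta$, so it induces a computable homomorphism $\beta:L\to G$ with image $P$.

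Apply Lemma \ref{rope} with $F=1$, with $\alpha$ trivial, and with $\iota$ computable (Fact \ref{U}). The resulting group $H$ is recursively presented, and $G\to H$ is computable. By (\ref{r1}),
$$\beta(l)=\iota(l)^{-1}e\,\iota(l)\,e^{-1},$$
so $P$ lies in the subgroup generated by $K$ and $E$. Hence $Q$ is the normal closure of $K$ and $E$, and $H$ is generated by $K$, $E$ and lifts to $G$ of generators of $G/P$. \qed
\end{proof}

Note that here $Q$ is the normal closure of a finite set even when $G/P$ is not finitely presented. This is essential in the next lemma, which is the key step.

\begin{lemma}\label{key}
Let $(G,P)$ be a special pair such that $\class G_P^+$ has a finite $2$-skeleton. Then there are a finitely generated recursively presented group $L$, a retraction $\rho:L\to F$ onto a free subgroup of finite rank, and a surjection $\beta:L\to G$, such that
\begin{enumerate}
\item[(a)] $\ker\rho$ is acyclic;
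\item[(b)] $\beta(\ker\rho)=P$;
\item[(c)] $\ker\beta$ is the normal closure of a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{monoid}, the plus construction is the map $a:\class G\to X=\class M$ induced by the inclusion of $G$ in a recursively presented monoid $M$.

Choose a pointed 2-connected map $y:Y\to X$, where $Y$ is a finite 2-complex with one vertex, and let $F$ be the fundamental group of its 1-skeleton $Y^1$. The surjection $F\to\pi_1X=G/P$ lifts to $j:F\to G$. As $G$ is finitely generated, it is generated by $j(F)$ and finitely many elements of $P$. For each of these elements, wedge a disc onto $Y$, send the new generator of $F$ to that element, and extend $y$ over the disc by a null-homotopy in $X$. The map $y$ is still 2-connected, and now $j$ is surjective. After a homotopy of $y$, we may assume that $y|_{Y^1}=a\tilde\jmath$, where $\tilde\jmath:Y^1\to\class G$ induces $j$.

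Replace $a$ by a fibration $Z\to X$, with $Z\simeq\class G$. Let
$$Z_0\subseteq Z_1\subseteq Z_2$$
be its pullbacks to the vertex of $Y$, to $Y^1$ and to $Y$. The fibre $Z_0$ is acyclic. The space $Z_1$ is the homotopy pullback of $\class F\to\class M\leftarrow\class G$, so it is recursive by Lemma \ref{models}. Put $\Gamma=\pi_1Z_1$, and let $\rho_1:\Gamma\to F$ and $\beta_1:\Gamma\to G$ be induced by the two projections. The lift $\tilde\jmath$ gives a homomorphism $s:F\to\Gamma$ with $\rho_1s=1$ and $\beta_1s=j$.

\emph{The group $\Gamma$ is finitely generated.} Since $\pi_2Y^1=0$, the kernel of $\rho_1$ is $S=\pi_1Z_0$, which is perfect. By the exact sequence of the fibration $Z\to X$, the map $\beta_1$ carries $S$ onto $P$, and the kernel of $S\to P$ is the image of $\pi_2X$, which is central in $S$. Choose finitely many elements of $S$ whose images normally generate $P$ in $G$, and let $S'\subseteq S$ be generated by their conjugates under $s(F)$. As $j$ is surjective, $\beta_1(S')=P$. So $S$ is generated by $S'$ and central elements, whence $S=[S,S]\subseteq S'$. Thus $\Gamma$ is generated by $s(F)$ and the chosen elements.

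\emph{The kernel of $\beta_1$ is the normal closure of a finite set.} The map $Z_2\to Z$ is the base change of $y$ along a fibration, so it is 2-connected and $\pi_1Z_2\cong G$. Up to homotopy, $Z_2$ is obtained from $Z_1$ by attaching a copy of $D^2\times Z_0$ along $S^1\times Z_0$ for each 2-cell of $Y$. Since $Z_0$ is connected, van Kampen's theorem shows that each attachment imposes a single relation on the fundamental group.

Now apply Lemmas \ref{KT} and \ref{generation} to $Z_1$. We obtain a finitely generated recursively presented group $L$ and a pointed acyclic map $\class L\to Z_1$, such that the kernel of $L\to\Gamma$ is the normal closure of a finite set. Let $\rho$ and $\beta$ be the composites of $L\to\Gamma$ with $\rho_1$ and $\beta_1$. Since $F$ is free, $s$ lifts to a section $F\to L$ of $\rho$, by which we regard $F$ as a subgroup of $L$.

The composite $\class L\to Z_1\to Y^1\simeq\class F$ is acyclic, and its homotopy fibre is $\class(\ker\rho)$. This proves (a). Assertion (b) holds because $\ker\rho$ maps onto $S$. Assertion (c) holds because $\beta$ is a composite of two surjections whose kernels are normal closures of finite sets. \qed
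\end{proof}

We arrive at the announced form of Higman's theorem.

\begin{theorem}\label{embedding}
Let $(G,P)$ be a recursive pair such that $\class G^+_P$ has a finite $2$-skeleton. Then there is a computable $+$-equivalence $(G,P)\subseteq(H,Q)$ in which $(H,Q)$ is special and $H$ is finitely presented.
\end{theorem}
\begin{proof}
The group $\pi=G/P$ is finitely generated, so by Lemma \ref{generation} we may assume that $(G,P)$ is special. Take $L$, $F$, $\rho$ and $\beta$ from Lemma \ref{key}, put $\alpha=\beta\rho$, and choose an embedding $\iota:L\to K$. Then $\alpha$ and $\beta$ agree on $F$, and $p\alpha=p\beta$ by (b). By (a), the retraction $\rho$ induces an isomorphism on homology with coefficients in $\Z\pi$, and hence so does the inclusion $F\subseteq L$.

Lemma \ref{rope} now gives a $+$-equivalence $(G,P)\subseteq(H,Q)$. By (b) and the relations (\ref{r1}) for $l\in\ker\rho$, the group $P$ lies in the subgroup generated by $K$ and $E$. So $Q$ is the normal closure of $K$ and $E$, and it remains to show that $H$ is finitely presented.

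Choose generators $l_1,\dots,l_n$ of $L$ such that $l_1,\dots,l_r$ is a basis of $F$. Let $\rho_i$ be a word in the first $r$ letters with $\rho_i(l)=\rho(l_i)$. Let $u_1,\dots,u_k$ be words whose values $u_h(l)$ normally generate $\ker\beta$. Define $H'$ by adding to finite presentations of $K$ and $E$ the generators $y_1,\dots,y_n$ and the relations
\begin{align}
u_h(y)&=1&&(1\leq h\leq k),\label{s1}\\
[\,c,\ y_i\,]&=1&&(1\leq i\leq n),\label{s2}\\
e\,\iota(l_i)\rho_i(y)\,e^{-1}&=\iota(l_i)\,y_i&&(1\leq i\leq n),\label{s3}\\
[\,x,\ \iota(l_i)\,y_i\,]&=1&&(1\leq i\leq r),\label{s4}
\end{align}
where $c$ and $x$ run through the generators of $K$ and of $E$, respectively. This is a finite presentation, and $y_i\mapsto\beta(l_i)$ defines a homomorphism $H'\to H$.

To construct its inverse, let $w$ be any word with $w(l)=1$ in $L$. Then $w(\iota l_1,\dots,\iota l_n)=1$ in $K$. Also $w(\rho_1,\dots,\rho_n)$ is freely trivial, since $\rho$ is a homomorphism to the free group $F$. By (\ref{s2}), the word $w$ therefore takes the value $1$ on the elements $\iota(l_i)\rho_i(y)$ of $H'$. By (\ref{s3}), it takes the value $1$ on the elements $\iota(l_i)y_i$. Using (\ref{s2}) again, we get $w(y)=1$.

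Thus $l_i\mapsto y_i$ defines a homomorphism $L\to H'$. By (\ref{s1}) it factors through $G$, and by (\ref{s2}) it yields a homomorphism $(K\times G)*E\to H'$. By (\ref{s3}) and (\ref{s4}), the relations (\ref{r1}) and (\ref{r2}) hold in $H'$ for generators, and hence for all elements. The resulting homomorphism $H\to H'$ is the required inverse. \qed
\end{proof}

\noindent\textsc{Proof of Theorem \ref{main}.} Clearly (ii) implies (i), and (i) implies (iv) by Lemma \ref{necessary}. If (iv) holds, then Lemma \ref{KT} and Theorem \ref{embedding} give (iii).

Suppose that (iii) holds. Then $(H,Q)$ is a recursive pair, and $X$ has a finite 2-skeleton because it is obtained from $\class H$ by attaching finitely many cells. By Theorem \ref{embedding}, we may assume that $(H,Q)$ is special. Lemma \ref{monoid} then gives (ii). \qed

\vspace{0.3cm}
The proof also bounds the number of generators and relations, though not the lengths of the relations.

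\begin{corollary}\label{size}
There is a constant $c$ with the following property. Every connected recursive CW-complex with $m$ cells of dimension at most two is homotopy equivalent to the classifying space of a monoid with at most $cm$ generators and $cm$ relations. In particular, $c$ generators and $c$ relations suffice for all $2$-connected recursive spaces.
\end{corollary}
\begin{proof}
Write $O(m)$ for a bound linear in $m$ that depends only on a fixed presentation of $U$. Lemma \ref{generation} gives a special pair $(G,P)$ in which $G$ has $O(m)$ generators, while $P$ has a bounded number of normal generators. In the proof of Lemma \ref{key}, the enlarged complex $Y$ then has $O(m)$ cells. So $F$, $\Gamma$ and $L$ have $O(m)$ generators, and $\ker\beta$ has $O(m)$ normal generators. Hence the presentation (\ref{s1})--(\ref{s4}) has $O(m)$ generators and relations, and so does the monoid of Lemma \ref{monoid}. \qed
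\end{proof}

\begin{remark}{\em
Our presentations are allowed to contain equations between morphisms. We do not determine which of the spaces in Theorem \ref{main} are obtained when only equations between deformations are allowed, or when the 2-category itself is required to be finite.}
\end{remark}

\section{Homotopy fibre sequences of finitely presented 2-categories}

A 2-functor $\B\to\C$ between connected 2-categories gives a homotopy fibre sequence
$$\Phi\longrightarrow\class\B\longrightarrow\class\C,$$
and Theorem B of \cite{cegarra} gives conditions under which $\Phi$ is the classifying space of a comma 2-category. Such a sequence is determined by its second map. The next theorem therefore describes all the sequences that occur when $\B$ and $\C$ are finitely presented.

\begin{theorem}\label{maps}
For a map $f:X'\to X$ of connected spaces, the following conditions are equivalent:
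\begin{enumerate}
\item[(i)] $f$ is equivalent to the map induced by a $2$-functor between finitely presented $2$-categories;
\item[(ii)] $f$ is equivalent to the map induced by a homomorphism of finitely presented monoids;
\item[(iii)] $X'$ and $X$ have finite $2$-skeleta, and $f$ is equivalent to the map of plus constructions induced by a computable inclusion of recursive pairs;
\item[(iv)] $X'$ and $X$ have finite $2$-skeleta, and $f$ is recursive.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (ii) implies (i), which implies (iv) by Lemma \ref{necessary}, and (iv) implies (iii) by Lemma \ref{KT}. Assume (iii). Let $(G',P')\subseteq(G,P)$ be the inclusion, and put $\pi=G/P$.

Apply Theorem \ref{embedding} to obtain $(G',P')\subseteq(H',Q')$, and form
$$G_1=H'*_{G'}G.$$
This group is recursively presented, since both inclusions of $G'$ are computable. The projection $G\to\pi$ and the composite $H'\to H'/Q'\cong G'/P'\to\pi$ define a computable homomorphism $G_1\to\pi$. Let $P_1$ be its kernel.

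The inclusion $G'\to H'$ is a homology isomorphism with coefficients in the $G'/P'$-module $\Z\pi$. By the Mayer--Vietoris sequence, so is $G\to G_1$. By Lemma \ref{plus}, $(G_1,P_1)$ is a recursive pair and $(G,P)\subseteq(G_1,P_1)$ is a $+$-equivalence. A second application of Theorem \ref{embedding} gives $(G_1,P_1)\subseteq(H,Q)$. We thus have a commutative square of inclusions of pairs
$$\begin{array}{ccc}(G',P')&\longrightarrow&(H',Q')\\ \downarrow&&\downarrow\\ (G,P)&\longrightarrow&(H,Q)\end{array}$$
whose rows are $+$-equivalences, and in which $H'$ and $H$ are finitely presented.

Let $K',E'\subseteq H'$ and $K,E\subseteq H$ be copies of $U$ that normally generate $Q'$ and $Q$, respectively. Since $Q'\subseteq Q$, the four subgroups together have normal closure $Q$ in $H$. The inclusion $H'\subseteq H$ extends to a homomorphism of finitely presented monoids
$$M(H';K',E')\longrightarrow M(H;K',E',K,E).$$
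By Lemma \ref{monoid} and the universal property of the plus construction, it induces the map $\class H'^+_{Q'}\to\class H^+_Q$, which is equivalent to $f$. \qed
\end{proof}

We close with some consequences for groups and for K-theory. The first says when Higman's embedding of a perfect group can be made to preserve homology.

\begin{corollary}
A finitely generated perfect group $G$ embeds in a finitely presented group by an integral homology isomorphism if and only if $G$ is recursively presentable and $\h_2(G)$ is finitely generated.
\end{corollary}
\begin{proof}
Finitely generated subgroups of finitely presented groups are recursively presentable, and finitely presented groups have finitely generated $\h_2$. Conversely, $\class G_G^+$ is simply connected with $\pi_2\cong\h_2(G)$. If this group is finitely generated, then $\class G_G^+$ has a finite 2-skeleton, and Theorem \ref{embedding} applies to $(G,G)$. \qed
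\end{proof}

\begin{corollary}\label{homology}
Let $A_1,A_2,\dots$ be abelian groups. There is a finitely presented group $H$ with $\h_n(H)\cong A_n$ for all $n\geq1$ if and only if $A_1$ and $A_2$ are finitely generated and the $A_n$ have presentations that are r.e.\ uniformly in $n$.
\end{corollary}
\begin{proof}
Necessity is proved in \cite{b-d-m}. For sufficiency, let $n\geq3$ and write $A_n=\mathrm{colim}_k\,A_{n,k}$, where the $A_{n,k}$ are given by the finite stages of the presentation. From a Smith normal form, compute a finite simplicial complex $W_{n,k}$ that is a Moore space of type $(A_{n,k},n)$, together with the identification of its homology.

The homomorphism $A_{n,k}\to A_{n,k+1}$ is induced by a map of Moore spaces, hence by a simplicial map $\Sd^jW_{n,k}\to W_{n,k+1}$ for some $j$. Such a map can be found by a search, since its effect on homology is computable. Join $W_{n,k}$ to $W_{n,k+1}$ by the double mapping cylinder of
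$$W_{n,k}\longleftarrow\Sd^jW_{n,k}\longrightarrow W_{n,k+1},$$
where the first arrow is the last vertex map. The union over $k$ is a Moore space of type $(A_n,n)$, and it is a recursively presented simplicial set, uniformly in $n$.

Take the wedge of these spaces with a finite connected complex whose reduced homology is $A_1$ in degree one, $A_2$ in degree two, and zero elsewhere. The result is recursive by Lemma \ref{models}, and it has a finite 2-skeleton. Theorem \ref{main}\,(iii) provides $H$. \qed
\end{proof}

\begin{example}{\em
Let $R$ be the ring of integers of a number field. The stable linear group $\GL(R)$ and its elementary subgroup form a recursive pair. The groups $K_1(R)$ and $K_2(R)$ are finitely generated \cite{quillen2}, so $\class\GL(R)^+$ has a finite 2-skeleton. By Theorem \ref{embedding}, $\GL(R)$ embeds in a finitely presented group by an integral homology isomorphism. By Lemma \ref{monoid}, there is a finitely presented monoid $M$ with
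$$\pi_n\class M\cong K_n(R)\qquad\text{for all }n\geq1.$$

Likewise, the infinite symmetric and alternating groups form a recursive pair. By \cite{b-p}, its plus construction is the base component $Q_0S^0$ of $\Omega^\infty S^\infty$, whose first two homotopy groups have order two. Permutation matrices give a computable inclusion of this pair in the one for $R=\Z$. By Theorem \ref{maps}, the unit map
$$Q_0S^0\longrightarrow\class\GL(\Z)^+$$
is equivalent to the map induced by a homomorphism of finitely presented monoids.}
\end{example}

\end{document}
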